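\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RO}{\mathrm{RO}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\gh}{\mathfrak h}
\newcommand{\pfin}{\mathcal P(\omega)/\mathrm{fin}}
\newcommand{\divs}{c_0\setminus\ell^1}
\newcommand{\M}{\mathbb M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On divergent series and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fuchino, Mildenberger, Shelah and
Vojt\'a\v s that, in the Mathias model, the divergent series under eventual
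dominance and the algebra $\pfin$ have non-isomorphic Boolean completions.

The combinatorial part of the proof is one application of Bessel's inequality
to the coordinate functions of a finite cube.
\end{abstract}

\maketitle

\section{Introduction}

By the comparison test, a series of nonnegative terms diverges as soon as it
eventually dominates a divergent one. A smaller divergent series is therefore
a better test, and the divergent series with terms tending to zero form a
notion of forcing in a natural way. This forcing resembles $\pfin$: both are
$\sigma$-closed, and both have antichains of size continuum below every
condition.

Vojt\'a\v s \cite{Vo93} proved that the two orders have isomorphic completions
if $\mathfrak p=\mathrm{cf}(\mathfrak c)$. Fuchino, Mildenberger, Shelah and
Vojt\'a\v s \cite{FMSV} showed that some hypothesis is needed, since in the
Mathias model the distributivity numbers differ. The same model separates
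$\pfin$ from its square (Shelah and Spinas \cite{ShSp}) and from the regular
open algebra of $\beta\mathbb R\setminus\mathbb R$ (Dow \cite{Dow}; see also
Balcar and Hru\v s\'ak \cite{BH}). For later work on orders of this kind see
\cite{BDH,Mi}.

\smallskip

The two algebras to be compared are the following.

\smallskip

{\bf 1. The completion of $\pfin$.} It is generated by the infinite subsets of
$\omega$ under almost inclusion $\subseteq^*$.

\smallskip

{\bf 2. The completion of the separative quotient of $(\divs,\le^*)$.} Here
$\divs$ consists of the sequences $a=\langle a_\ell\mid\ell\in\omega\rangle$
of nonnegative reals with $a_\ell\to0$ and $\sum a_\ell=\infty$, and
$a\le^*b$ means that $a_\ell\le b_\ell$ from some point on.

\smallskip

We give a new proof of the result of \cite{FMSV}.

\begin{maintheorem}
Let $V\models\CH$, and let $G$ be generic over $V$ for the countable support
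iteration of Mathias forcing of length $\omega_2$. In $V[G]$ the two algebras
are not isomorphic.
\end{maintheorem}

The only earlier proof known to us is the one in \cite{FMSV}, and we owe our
strategy to it: compare the $\gh$-numbers, and use the Laver property to find
an old set that cuts a new series into two divergent parts, block by block. In
\cite{FMSV} one passes to an intermediate model, discretizes the series, and
captures each of its blocks in a short list of candidates. A probabilistic
lemma, with suitable growth conditions on the blocks, then produces a
partition that balances all candidates at once.

Here the partitions are fixed in advance. The $n$-th block is a cube of
dimension $8^n$, and each coordinate cuts it in two. By Bessel's inequality,
fewer than $4^n$ of these cuts are unbalanced for a given series below the
uniform weights. We apply the Laver property to the \emph{set of unbalanced
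cuts} instead of the series. It gives at most $2^n$ candidates for this set,
and together they miss one of the $8^n$ cuts. The discretization, the
simultaneous balancing lemma and the intermediate model all disappear from
this part of the argument, which is Section~\ref{S4}. Sections~\ref{S2}
and~\ref{S3} contain known material, included for completeness.

\smallskip

{\bf Notation and conventions:}
Smaller conditions are stronger. For sequences, $a\le b$ means that
$a_\ell\le b_\ell$ for every $\ell$. For $H\subseteq\omega$ we put
$a(H)=\sum_{\ell\in H}a_\ell$, and $a1_H$ is the sequence that equals $a$ on
$H$ and $0$ elsewhere. Two members $a,b$ of $\divs$ are compatible iff their
pointwise minimum $\min(a,b)$ has infinite sum.

For a preorder $P$, we write $\RO(P)$ for the completion of its separative
quotient, $\RO(P)^+$ for the set of its nonzero elements, and
$e\colon P\to\RO(P)^+$ for the canonical map. This map preserves order and
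incompatibility and has dense range \cite[Chapter~14]{Jech}. A set is open if
it is closed downwards.

\section{$\gh$-numbers and splitting}\label{S2}

\begin{definition}
{\rm(a)} $\gh(P)$ is the least number of open dense subsets of $\RO(P)^+$
whose intersection is not dense.

{\rm(b)} A set $H\subseteq\omega$ splits $c\in\divs$ if
$c(H)=c(\omega\setminus H)=\infty$.
\end{definition}

Clearly $\gh(P)$ depends only on the isomorphism type of $\RO(P)$. For
separative $P$ it can be computed from the open dense subsets of $P$ itself.
In particular $\gh([\omega]^\omega,\subseteq^*)$ is the number $\gh$ of
Balcar, Pelant and Simon \cite{BPS}.

The next lemma is the usual argument for $\gh\le\mathfrak s$, adapted to
series as in \cite{FMSV}.

\begin{lemma}\label{split}
Let $b\in\divs$ and $\mathcal H\subseteq\mathcal P(\omega)$. Suppose that
every $c\in\divs$ with $c\le b$ is split by a member of $\mathcal H$. Then
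there are open dense sets $D_H\subseteq\RO(\divs)^+$, $H\in\mathcal H$, with
no common element below $e(b)$. Hence $\gh(\divs)\le|\mathcal H|$.
\end{lemma}

\begin{proof}
Let $D_H$ be the set of $u>0$ such that $H$ splits no $c$ with $e(c)\le u$.
It is open. Every condition has an extension $a$ that vanishes on a set
$K\in\{H,\omega\setminus H\}$. If $H$ splits $c$, then $c1_K$ is an extension
of $c$ incompatible with $a$, so $e(c)\not\le e(a)$. Thus $e(a)\in D_H$, and
$D_H$ is dense.

Given $0<u\le e(b)$, take $a$ with $e(a)\le u$. Then $a$ and $b$ are
compatible, so $c=\min(a,b)$ is a condition with $c\le b$ and $e(c)\le u$.
Some $H\in\mathcal H$ splits $c$, and therefore $u\notin D_H$.
\end{proof}

\section{Comparing the $\gh$-numbers; $\pfin$}\label{S3}

From now on $V$ and $G$ are as in the Main Theorem, which is an immediate
consequence of

\begin{theorem}\label{values}
In $V[G]$ we have
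\begin{itemize}
\item[(a)] $\gh\ge\aleph_2$, and
\item[(b)] $\gh(\divs)\le\aleph_1$.
\end{itemize}
\end{theorem}

Both bounds are equalities, because $\gh\le\mathfrak c=\aleph_2$ and $\divs$
is $\sigma$-closed, but we do not need this.

A Mathias condition is a pair $(u,A)$, where $u\subseteq\omega$ is finite and
$A\subseteq\omega$ is infinite and lies above $u$. It forces that the generic
real $r$ satisfies $u\subseteq r\subseteq u\cup A$. Let $\M_\alpha$ be the
iteration up to stage $\alpha\le\omega_2$, and let $G_\alpha=G\cap\M_\alpha$.
We use the following textbook properties; see \cite{Baumgartner} or
\cite{BJ}, and for (3) in particular \cite[Sections 6.3 and 7.4]{BJ}.

\begin{fact}\label{model}
\hfill
\begin{enumerate}
\item $\M_{\omega_2}$ is proper and has the $\aleph_2$-c.c., so it preserves
cardinals. For $\beta<\omega_2$, $\M_\beta$ forces $\CH$.
\item If $\mathrm{cf}(\alpha)>\omega$, every real of $V[G_\alpha]$ belongs to
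$V[G_\beta]$ for some $\beta<\alpha$.
\item (Laver property.) Let $\langle X_n\mid n\in\omega\rangle\in V$ be a
sequence of finite sets, and let $t\in\prod_nX_n$ in $V[G]$. Then there is
$\langle S_n\mid n\in\omega\rangle\in V$ such that
$t(n)\in S_n\subseteq X_n$ and $|S_n|\le2^n$ for all $n$.
\end{enumerate}
\end{fact}

Part (a) of the theorem is classical \cite[Section 11.8]{Blass}. We recall
the standard argument.

\begin{proof}[Proof of Theorem \ref{values}(a)]
Let $D_\nu$, $\nu<\omega_1$, be open dense in $([\omega]^\omega,\subseteq^*)$.
The order below any infinite set is a copy of the whole order, so it suffices
to find one common element. Choose a function $F$ with
$F(\nu,A)\subseteq A$ and $F(\nu,A)\in D_\nu$ for all $\nu<\omega_1$ and
$A\in[\omega]^\omega$, and let $\dot F$ be a name for it.

In $V$, fix for each $\beta<\omega_2$ a list of $\aleph_1$ many
$\M_\beta$-names forced to enumerate $[\omega]^\omega\cap V[G_\beta]$. For
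each $\dot A$ on the list and all $\nu$ and $n$, fix a maximal antichain
deciding ``$n\in\dot F(\nu,\dot A)$''. By the chain condition, these
antichains all lie in $\M_{g(\beta)}$ for some $g(\beta)<\omega_2$. Take
$\alpha<\omega_2$ of cofinality $\omega_1$ and closed under $g$. By
Fact~\ref{model}(2), the restriction of $F$ to
$\omega_1\times([\omega]^\omega\cap V[G_\alpha])$ can be read off from
$G_\alpha$, so it belongs to $V[G_\alpha]$.

For each $\nu$, replacing every Mathias condition $(u,A)$ of $V[G_\alpha]$ by
$(u,F(\nu,A))$ therefore yields a dense set in $V[G_\alpha]$. Hence the
Mathias real added at stage $\alpha$ is almost contained in some $F(\nu,A)$,
and so it lies in $D_\nu$.
\end{proof}

\section{Comparing the $\gh$-numbers; $\divs$}\label{S4}

We work in $V[G]$. Identify $\omega$ with the disjoint union of the finite
cubes
\[
 \Omega_n=\{-1,1\}^{8^n},\qquad n\in\omega,
\]
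and put $b_s=1/|\Omega_n|$ for $s\in\Omega_n$. The terms of $b$ tend to zero
and $b(\Omega_n)=1$ for all $n$, so $b\in\divs$. For $0\le c\le b$ and
$i<8^n$, the \emph{bias} of $c$ in the $i$-th coordinate of $\Omega_n$ is
\[
 \hat c(n,i)=\sum_{s\in\Omega_n}c_s\,s(i).
\]
The following estimate is familiar from Fourier analysis on the cube; see
e.g.\ \cite{OD}.

\begin{lemma}\label{bessel}
If $0\le c\le b$, then for every $n$ the set
\[
 T_n=\{i<8^n : |\hat c(n,i)|>2^{-n}\}
\]
has fewer than $4^n$ elements.
\end{lemma}

\begin{proof}
The coordinate functions $r_i(s)=s(i)$ are orthonormal for the uniform
probability measure on $\Omega_n$. The function $f(s)=|\Omega_n|\,c_s$ takes
values in $[0,1]$, and $\langle f,r_i\rangle=\hat c(n,i)$. Bessel's inequality
gives $\sum_i\hat c(n,i)^2\le\|f\|_2^2\le1$, and each $i\in T_n$ contributes
more than $4^{-n}$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}(b)]
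For $x\in\prod_n\{0,\dots,8^n-1\}$ let
\[
 H_x=\bigcup_{n\in\omega}\{s\in\Omega_n : s(x(n))=1\}.
\]
Since $\CH$ holds in $V$, there are only $\aleph_1$ such $x$ in $V$. By
Lemma~\ref{split}, it suffices to show that every $c\in\divs$ with $c\le b$ is
split by $H_x$ for some $x\in V$.

Given $c$, take the sets $T_n$ from Lemma~\ref{bessel}. Apply the Laver
property to $n\mapsto T_n$, where $X_n$ is the family of subsets of
$\{0,\dots,8^n-1\}$ of size less than $4^n$. We obtain
$\langle S_n\mid n\in\omega\rangle\in V$ with $T_n\in S_n$ and
\[
 \Bigl|\bigcup S_n\Bigr|<2^n\cdot4^n=8^n.
\]
Let $x(n)$ be the least $i<8^n$ outside $\bigcup S_n$. Then $x\in V$, and
$x(n)\notin T_n$ for every $n$.

The numbers $c(\Omega_n\cap H_x)$ and $c(\Omega_n\setminus H_x)$ have sum
$c(\Omega_n)$ and differ by $|\hat c(n,x(n))|\le2^{-n}$. So each of them is at
least $\frac12\bigl(c(\Omega_n)-2^{-n}\bigr)$. Summing over $n$ gives
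$c(H_x)=c(\omega\setminus H_x)=\infty$. This proves (b), and with it the Main
Theorem.
\end{proof}

\begin{remark}
It is also shown in \cite{FMSV} that $\aleph_1$-distributivity fails below
every $a\in\divs$. This follows by grouping terms. Partition $\omega$ into
finite intervals $J_\ell$ with $a(J_\ell)\ge1$, and scale $a$ down on each of
them to get a condition $a'\le a$ with $a'(J_\ell)=b_\ell$. If $c\le a'$ is a
condition, then $\langle c(J_\ell)\mid\ell\in\omega\rangle\le b$ is a
condition too, so it is split by some $H_x$ with $x\in V$. Then
$\bigcup_{\ell\in H_x}J_\ell$ splits $c$. Now apply Lemma~\ref{split} to $a'$
and these $\aleph_1$ sets.
\end{remark}

\end{document}
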